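# Weak Localization in Trees of Chaotic Cavities: Exact Solution of the Orthogonal-to-Unitary Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mean conductance of a chaotic cavity that carries an arbitrary tree of further cavities, in a weak magnetic field. Such a system need not be ergodic, and its branches may be Anderson localized. The result is exact in all channel numbers and all local field parameters. It follows from a closed recursion for a ratio of two determinants, which we derive without supersymmetry or a saddle-point approximation. The weak-localization peak is always a positive mixture of Gaussians in the field, but it can be arbitrarily far from a Lorentzian. We obtain its curvature and its tail in closed form, and its complete shape for a disordered wire of any length contacted at one end.

## 1 Introduction

A magnetic field removes the weak-localization correction to the conductance of a chaotic cavity. Pluhař, Weidenmüller, Zuk and Lewenkopf [1] calculated this crossover in the ensemble of Pandey and Mehta [2], for any number of channels. They obtained a threefold integral which is close to a Lorentzian in the field. Later exact work includes non-ideal leads [3] and the distribution of an off-diagonal S-matrix element [4]. A Brownian-motion model of the crossover has also been solved [5]. These results concern a single ergodic cavity.

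Many structures consist instead of chaotic regions joined by narrow necks. Trees and chains of such regions are standard models of a mixed phase space [6] and of a disordered wire [7]. Their magnetoconductance is known to leading order in the inverse channel numbers [8]. That approximation fails for narrow necks and in the presence of localization. Transfer-matrix methods have been applied to wave-function tails in the crossover [9], but we know of no exact line shape for such a system.

Symmetry identifies the quantity to be calculated. Let the two leads carry $M_1$ and $M_2$ channels, with $M=M_1+M_2$. In units of $e^2/h$, and including spin,
$$
g=\sum_{a\le M_1<b}\big(|S_{ab}|^2+|S_{ba}|^2\big).
$$
If the leads are ideal and end on the same cavity, the law of $S$ is invariant under the congruences $S\to V^TSV$, $V\in U(M)$. Hence $\langle S_{ab}\bar S_{cd}\rangle$ is a combination of $\delta_{ac}\delta_{bd}$ and $\delta_{ad}\delta_{bc}$, where the bar denotes complex conjugation. Contracting indices gives $\langle g\rangle=2M_1M_2/M-\delta g$, with
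$$
\delta g=\delta g_0\Big[1-\frac{4\langle\chi\rangle}{M-1}\Big],\qquad 
\delta g_0=\frac{2M_1M_2}{M(M+1)},\qquad \chi=\tfrac14\operatorname{tr}(1-S\bar S). \tag{1}
$$

Our aim is to find $\langle\chi\rangle$ when an arbitrary tree of cavities is attached to the one that carries the leads. The answer is given in Eqs. (13)–(15). The problem of Ref. [1] is the tree with one vertex.

Section 2 defines the model, and Section 3 describes how the field enters. Section 4 derives the rule for passing through one cavity. The results are presented in Section 5 and discussed in Section 6. Two appendices contain the longer calculations.

## 2 The Model

The cavities are the vertices of a finite tree. Both leads end on the root, $i=0$. Every other cavity $i$ is joined to its parent by an ideal neck with $n_i\ge1$ channels. The cavities are statistically independent, and cavity $i$ has the $N\times N$ Hamiltonian
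$$
H=H^{(S)}+iZ,\qquad Z=\sqrt{t_i/N}\,H^{(A)}. \tag{2}
$$
Here $H^{(A)}$ is real, antisymmetric and Gaussian, with variance $1/N$. The parameter $t_i\propto B^2$ is normalized as in Ref. [1]. Each channel couples ideally to one basis state, and $Z$ is omitted on these finitely many states. We work at zero energy and let $N\to\infty$.

We draw $H^{(S)}$ from the Lorentzian orthogonal ensemble, with density proportional to $\det(1+H^{(S)2})^{-(N+1)/2}$. Its level spacing at zero energy is $\pi/N$, and its local statistics for large $N$ are those of the GOE [10]. We use two properties that hold at every $N$ [10].

1. If all $N$ states are coupled to ideal leads, the scattering matrix $U=(H^{(S)}+i)(H^{(S)}-i)^{-1}$ belongs to the circular orthogonal ensemble COE($N$).
2. Closing one channel of COE($N$) by a mirror gives COE($N-1$).

More generally, let $L$ channels of $U\in\mathrm{COE}(n+L)$ be terminated by a reflection matrix $\rho\in U(L)$. The remaining $n$ channels have the scattering matrix
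$$
S=r+\gamma^T\rho\,(1-r'\rho)^{-1}\gamma,\qquad 
U=\begin{pmatrix}r&\gamma^T\\ \gamma&r'\end{pmatrix}. \tag{3}
$$
The termination $\rho_Z=-(1+Z)(1-Z)^{-1}$ removes the leads concerned and adds $iZ$ to the Hamiltonian. This is the stub representation of a magnetic field [11]. Every cavity of the tree is therefore described by Eq. (3), with $\rho$ the direct sum of $\rho_Z$ and the reflection matrices of its children.

## 3 Magnetic-Field Parameter

By Wigner's normal form [12], every $S\in U(n)$ is congruent to a direct sum of real plane rotations through angles $\varphi_j\in[0,\pi/2]$. For odd $n$ there is an additional block equal to 1. The numbers
$$
x_j=\sin^2\varphi_j,\qquad j=1,\dots,\lfloor n/2\rfloor,
$$
measure the violation of reciprocity. The matrix $S-S^T$ has the doubly degenerate singular values $2\sqrt{x_j}$, and $\chi=\sum_jx_j$.

If $Z$ has eigenvalues $\pm ia_j$, then $\rho_Z$ has $x_j=4a_j^2/(1+a_j^2)^2$. Since $\operatorname{tr}Z^TZ\to t_i$ and $\|Z\|\to0$, we have, in probability,
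$$
\sum_jx_j\to2t_i,\qquad \max_jx_j\to0. \tag{4}
$$
Nothing else about the perturbation will be needed.

## 4 Transfer Formalism

### 4.1 Generating Function

For $-1\le k\le1\le q$ we put
$$
u=1-k^2,\qquad v=q^2-1,\qquad w=u+v=q^2-k^2,
$$
and define
$$
\Pi_S(q)=\prod_j(1+x_jv),\qquad 
\Phi_S=\frac{\Pi_S(k)}{\Pi_S(q)},\qquad 
h_S=\frac{k}{w}\,(1-\Phi_S). \tag{5}
$$
The variables $k$ and $q$ play the role of the Cooperon coordinates of Ref. [13].

The function $\Phi_S$ lies in $[0,1]$ and is multiplicative under direct sums. By Eq. (4), $\Phi_{\rho_Z}\to e^{-2t_iw}$. Telescoping the product gives
$$
h_S=k\sum_j\frac{x_j}{1+x_jv}\prod_{m<j}\frac{1-x_mu}{1+x_mv}.
$$
Thus $h_S$ is smooth, it is an odd polynomial in $k$ of degree less than $n$, and $h_S(1,1)=\chi$.

### 4.2 Ensemble Average

We regard $k$ as the cosine of a distance on the sphere, and $q$ as the hyperbolic cosine of a distance in the hyperbolic plane. The radial Laplacians are
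$$
L_k=\partial_k\,u\,\partial_k,\qquad L_q=\partial_q\,v\,\partial_q .
$$
We introduce two averaging operators,
$$
\begin{aligned}
(\mathcal A_nf)(k)&=\frac n2\int_{-1}^1dc\,\Big(\frac{1+c}2\Big)^{n-1}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,f\big(kc+\sqrt{u(1-c^2)}\cos\vartheta\big),\\
(\mathcal B_nf)(q)&=\frac n2\int_1^\infty dc\,\Big(\frac{1+c}2\Big)^{-n-1}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,f\big(qc+\sqrt{v(c^2-1)}\cos\vartheta\big).
\end{aligned}\tag{6}
$$
These are the Berezin transforms of the two surfaces [14]. Each describes one step of an isotropic random walk.

**Transfer rule.** *For all $n,L\ge1$ and every $\rho\in U(L)$, the matrix (3) satisfies*
$$
\langle h_S\rangle=\mathcal A_n\mathcal B_n\,h_\rho . \tag{7}
$$

For $n=1$ both sides vanish. We prove the remaining cases by closing channels one at a time, an operation familiar from the theory of Hua integrals [15].

### 4.3 Closing One Channel

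For $S\in U(n)$, closing the last channel gives
$$
S'_{ab}=S_{ab}+\frac{S_{an}S_{nb}}{1-S_{nn}},\qquad a,b<n.
$$
Let $\mathcal Th_S$ be the average of $h_{S'}$ when $S$ is first replaced by $V^TSV$, with $V$ Haar distributed. Put $\mathcal G_n=[n(n-1)-L_q]^{-1}$, acting on bounded functions. We claim that, for $n\ge3$,
$$
\mathcal Th_S=\mathcal G_n\,[\,n(n-1)+L_k\,]\,h_S . \tag{8}
$$
Appendix B proves this at $k=1$. A symmetry argument extends it to all $k$.

For complex symmetric $\mathsf B$, let $D_{\mathsf B}$ be the vector field on $U(n)$ defined by
$$
D_{\mathsf B}S=\mathsf B-S\bar{\mathsf B}S .
$$
These fields and the congruences generate an action of $Sp(2n,\mathbb R)$. Let $\mathcal C$ be its Casimir operator. On congruence-invariant functions it is the generator for a disordered wire with time-reversal symmetry (cf. Ref. [16]). With the normalization of Appendix A, we show there that
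$$
\mathcal Ch_S=(L_k+L_q)h_S . \tag{9}
$$

The flow of $D_{\mathsf B}$ with $\mathsf B=-e_ne_n^T$ inserts a tunnel barrier in the last channel. At infinite time it takes $S$ to $S'\oplus(-1)$ whenever $S_{nn}\ne1$, and $h_{S'\oplus(-1)}=h_{S'}$. Hence $\mathcal T$ is a bounded limit of averages of group translations. It therefore commutes with $\mathcal C$ in the sense of distributions.

Expand the difference of the two sides of Eq. (8) in Legendre polynomials, as a finite sum $\sum_lE_l(S,q)P_l(k)$. Both $\mathcal T$ and $\mathcal G_n$ commute with $\mathcal C$ and $L_q$, so Eq. (9) gives
$$
(\mathcal C-L_q)E_l=-l(l+1)E_l .
$$
The case $k=1$ says that $\sum_lE_l=0$. Applying powers of $\mathcal C-L_q$, we get $\sum_l[l(l+1)]^mE_l=0$ for all $m\ge0$. This Vandermonde system forces every $E_l$ to vanish as a distribution, and hence everywhere by continuity. Equation (8) follows.

### 4.4 Iteration

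Fix $\rho$. Let $S_j$ be the matrix (3) with $j$ open channels, and put $H_j=\langle h_{S_j}\rangle$. The law of $S_j$ is congruence invariant, and closing one of its channels gives the law of $S_{j-1}$. By Eq. (8),
$$
H_{j-1}=\mathcal G_j\,[\,j(j-1)+L_k\,]\,H_j,\qquad j\ge3 . \tag{10}
$$
The functions $\mathcal A_j\mathcal B_jh_\rho$ obey the same recursion, because the kernels in Eq. (6) satisfy
$$
\begin{aligned}
[\,j(j-1)+L_k\,](1+k)^{j-1}&=2(j-1)^2(1+k)^{j-2},\\
[\,j(j-1)-L_q\,](1+q)^{-j}&=2j^2(1+q)^{-j-1}.
\end{aligned}\tag{11}
$$

Both sequences tend to $h_\rho$ as $j\to\infty$. For the second, the kernels concentrate at zero distance. For the first, we have $r'\to0$ and $\gamma\gamma^\dagger\to1$ in probability, and
$$
S_j-S_j^T=\gamma^T(X-X^T)\gamma,\qquad X=\rho(1-r'\rho)^{-1}. \tag{12}
$$
The nonzero singular values thus converge to those of $\rho-\rho^T$. The convergence is uniform in $k$ and $q$, since $|h|\le1/w$.

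By Eq. (12), only Legendre components with $l<L$ occur. In one step of Eq. (10), component $l$ is multiplied by $1-l(l+1)/[j(j-1)]$ and acted on by $j(j-1)\mathcal G_j$. The latter is an averaging operator, and the products of the scalar factors are bounded. Two solutions with the same uniform limit therefore coincide. This proves Eq. (7).

## 5 Exact Results

For each $i\ne0$, let $\Phi_i$ be the average of $\Phi$ for the reflection matrix of the subtree that starts at $i$. Different subtrees are independent, and Eq. (7) is linear in $\Phi_\rho$. We may take $N\to\infty$ under the integrals, since $1/w$ is locally integrable. Starting from the leaves, we obtain the closed recursion
$$
\boxed{\;\Psi_i=e^{-2t_iw}\prod_{c\ \text{child of}\ i}\Phi_c,\qquad 
\Phi_i=1-\frac wk\,\mathcal A_{n_i}\mathcal B_{n_i}\Big[\frac kw\,(1-\Psi_i)\Big].\;}\tag{13}
$$

At the root, Eq. (7) at $k=q=1$ gives
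$$
\langle\chi\rangle=M^2\int_{-1}^1dk\int_1^\infty dq\,\frac{(1+k)^{M-1}}{(1+q)^{M+1}}\,\frac kw\,(1-\Psi_0).
$$
To evaluate the term without $\Psi_0$, write $2k/w=(q-k)^{-1}-(q+k)^{-1}$ and use $(1+k)/(1+q)$ and $1+q$ as variables. The two integrals are $1/(2M)$ and $1/(2M^2)$, so this term equals $(M-1)/4$. Equation (1) now yields
$$
\boxed{\;\delta g=\delta g_0\int_0^1dk\int_1^\infty dq\;\mu_M(k,q)\,\Psi_0(k,q),\;}\tag{14}
$$
where
$$
\mu_M(k,q)=\frac{4M^2}{M-1}\;\frac{k\,[(1+k)^{M-1}-(1-k)^{M-1}]}{(1+q)^{M+1}\,(q^2-k^2)} \tag{15}
$$
is a probability density. Equations (13)–(15) are our main result.

The recursion preserves order. The kernel of $\mathcal A_n$ is
$$
\mathcal A_n(k,k')=\frac n2\int_0^{2\pi}\frac{d\vartheta}{2\pi}\Big[\frac{1+kk'+\sqrt{uu'}\cos\vartheta}{2}\Big]^{n-1},\qquad u'=1-k'^2,
$$
so $\mathcal A_n(k,k')\ge\mathcal A_n(k,-k')$ for $k,k'\ge0$. Consequently
$$
\mathcal K_nf=\frac wk\,\mathcal A_n\mathcal B_n\Big[\frac kw f\Big]
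$$
acts on functions even in $k$ through a positive kernel on $[0,1]\times[1,\infty)$. Letting $t_i\to\infty$ in the inequality $\Phi_i\ge0$ shows that $\mathcal K_n1\le1$.

Adding a branch multiplies one $\Psi_i$ by a factor in $[0,1]$, and so cannot increase $\delta g$. We define $\delta g$ for an infinite tree as the resulting monotone limit.

### 5.1 Results for Special Cases

**(a) Zero field.** All $\Psi_i$ equal 1, and $\delta g=\delta g_0$. For equal leads this is $M/[2(M+1)]$.

**(b) Weak field.** Let $\eta_n=(n-1)/(n+1)$. Since $\mathcal A_nk=\eta_nk$, we have $\mathcal K_nw=\eta_nw$. Define $T_i=t_i+\sum_c\eta_{n_c}T_c$, where $c$ runs over the children of $i$, and replace all $t_i$ by $\varepsilon t_i$. Induction from the leaves gives
$$
0\le1-\Psi_i\le2\varepsilon T_iw .
$$
By dominated convergence, $(1-\Psi_i)/(2\varepsilon w)\to T_i$ as $\varepsilon\to0$. Hence
$$
\frac{\delta g}{\delta g_0}=1-\frac{8\varepsilon T}{M+1}+o(\varepsilon),\qquad 
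T=\sum_it_i\prod_{e\in[0,i]}\frac{n_e-1}{n_e+1}. \tag{16}
$$
The product runs over the necks between the root and cavity $i$.

Equation (16) also holds for infinite trees. The displayed inequality bounds the slope from above, and finite truncations bound it from below. If $T=\infty$, the curvature at $B=0$ is infinite.

**(c) Strong field.** As $t_0\to\infty$, the integral (14) concentrates at $k=q=1$, where $\mu_M\simeq M^2/[(M-1)w]$. There $1-\Phi_c\le n_cw/2$, whatever the other parameters are. Therefore
$$
\frac{\delta g}{\delta g_0}\sim\frac{M^2}{8(M-1)\,t_0}. \tag{17}
$$
For equal leads this is $\delta g\sim M^3/[16(M^2-1)t_0]$, the tail found for a single cavity in Ref. [1]. It is independent of the branches.

### 5.2 General Magnetic Field

**Line shape.** Write the second equation in (13) as
$$
\Phi_i=(1-\mathcal K_{n_i}1)+\mathcal K_{n_i}\Psi_i .
$$
This is an average of values of $\Psi_i$ and the constant 1. By induction, there is a probability law for non-negative variables $w_i$, independent of the $t_i$, such that
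$$
\frac{\delta g}{\delta g_0}=\mathbb E\exp\Big(-2\sum_it_iw_i\Big). \tag{18}
$$
Thus $\delta g$ is completely monotone in all the local field parameters. For $t_i\propto B^2$, the peak is a positive mixture of Gaussians in $B$. It has no side maxima, for any tree and any channel numbers.

**Chains.** Suppose that the cavities $0,\dots,J$ form a chain, and put $n_0=M$. We use
$$
\frac{1-e^{-2tw}}{w}=2\int_0^t e^{2t'k^2}e^{-2t'q^2}\,dt' .
$$
Every term generated by Eq. (13) then factorizes, and
$$
\langle\chi\rangle=2\sum_{i=0}^J\int_0^{t_i}dt'\;
\mathbb E\Big[k_i\,e^{2t'k_i^2+2\sum_{j<i}t_jk_j^2}\Big]\;
\mathbb E\Big[e^{-2t'q_i^2-2\sum_{j<i}t_jq_j^2}\Big]. \tag{19}
$$
Here $k_j$ and $q_j$ are random walks started from $k_{-1}=q_{-1}=1$, with steps $\mathcal A_{n_j}$ and $\mathcal B_{n_j}$.

**Disordered wire.** Let $n_i=n$ for $i\ge1$, $J=\lfloor sn\rfloor$ and $t_i=b/(2n)$, and let $n\to\infty$. This describes a wire of length $s$, on the scale of its localization length, with two point contacts at one end.

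The steps have mean square length $4/n+O(n^{-2})$ and fourth moment $O(n^{-2})$. The walks therefore converge to Brownian motions with generators $L_k$ and $L_q$ [17]. The functionals in Eq. (19) are bounded and continuous, so
$$
\langle\chi\rangle=b\int_0^sds'\;\mathbb E\Big[k(s')\,e^{\,b\int_0^{s'}k^2}\Big]\;\mathbb E\Big[e^{-b\int_0^{s'}q^2}\Big]. \tag{20}
$$
The initial densities are the two weights in Eq. (6) with $n=M$. Equations (1) and (20) give the magnetoconductance for every length and every $b$.

**Single-mode leads.** For $M=2$ we obtain the whole conductance distribution. There is only one $x$, and Eq. (7) supplies its Stieltjes transform,
$$
\Big\langle\frac{x}{1+xv}\Big\rangle=\mathcal A_2\mathcal B_2\Big[\frac kw(1-\Psi_0)\Big]_{k=1}.
$$
Up to a phase, $S$ is a unit quaternion. Congruence rotates its three symmetric components and fixes the fourth, whose square is $x$. Hence $g=2[x+(1-x)y^2]$, with $y$ uniform on $[0,1]$ and independent of $x$.

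## 6 Discussion

As a formal check, let all channel numbers and field parameters be large. The kernels (6) then become Gaussians in the plane, and Eq. (13) is solved by $\Psi_i=e^{-Y_iw/4}$. One finds
$$
Y_i=8t_i+\sum_c\frac{n_cY_c}{n_c+Y_c},\qquad \frac{\delta g}{\delta g_0}=\frac{M}{M+Y_0}.
$$
This is the Cooperon network of the perturbative theory [8].

In that theory all cavities contribute fully to the curvature at $B=0$. Equation (16) shows that each neck in fact reduces the contribution of everything behind it by the factor $(n-1)/(n+1)$. A single-channel neck hides its branch completely.

For a semi-infinite uniform chain, perturbation theory gives $Y_0\simeq\sqrt{8nt}$, which is a cusp linear in $|B|$. The exact curvature is finite, with $T=t(n+1)/2$. Localization therefore rounds the cusp. For a uniform infinite tree with $K$ children per cavity, the curvature is finite if and only if $K(n-1)<n+1$.

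Equations (16) and (17) also measure the failure of the Lorentzian approximation. Write the two limits of $\delta g/\delta g_0$ as $1-(B/B_1)^2$ and $(B_2/B)^2$. A Lorentzian has $B_1=B_2$, whereas
$$
\Big(\frac{B_2}{B_1}\Big)^2=\frac{M^2}{M^2-1}\,\frac{T}{t_0}.
$$
This is close to 1 for a single cavity, in line with Ref. [1]. For a tree it is unbounded.

Since Eq. (7) holds for every $\rho$, other elements are easily included. An $n$-channel waveguide that leaves cavity $i$ and returns to it around a flux $\phi$ has $n$ equal values $x=\sin^2(2\pi e\phi/h)$. It multiplies $\Psi_i$ by $[(1-xu)/(1+xv)]^n$. This gives the $h/2e$ oscillations at finite channel number.

The solution has three limitations. Both leads must end on the same cavity, the contacts must be ideal, and no loop may pass through more than one cavity. Also, our derivation uses the Lorentzian ensemble, and we have not reproved its equivalence to the GOE. For one cavity we have compared Eq. (14) with the three exact limits of Ref. [1], but have not transformed one integral into the other.

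## 7 Conclusions

We have extended the exact weak-localization line shape from one ergodic cavity to every tree of cavities, with no expansion in the channel numbers or the field parameters. Recursions on trees are familiar from the supersymmetric theory of localization [18]. Here the recursion closes throughout the crossover on a single function of two variables, and its kernel is positive and explicit. It determines the curvature and the tail of the peak, proves that the peak is monotone, and covers the passage from ergodic to localized branches.

## Appendix A

We prove Eq. (9). Let $\mathsf B$ be Gaussian, with $\mathbb E\,\mathsf B_{ij}\bar{\mathsf B}_{lm}=\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}$ and $\mathbb E\,\mathsf B_{ij}\mathsf B_{lm}=0$. On congruence-invariant functions the Casimir operator is $\mathcal C=\frac12\mathbb E D_{\mathsf B}^2$. The contraction rules are
$$
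\mathbb E\operatorname{tr}(\mathsf BX)\operatorname{tr}(\bar{\mathsf B}Y)=\operatorname{tr}(XY+XY^T),\qquad
\mathbb E\operatorname{tr}(\mathsf BX\bar{\mathsf B}Y)=\operatorname{tr}X\operatorname{tr}Y+\operatorname{tr}XY^T .
$$

Put
$$
W=S\bar S,\qquad N_q=\tfrac12[(1+W)+q(1-W)],\qquad R_q=\tfrac12(1-W)N_q^{-1}.
$$
Then $\Pi_S(q)=\det N_q$ and $WN_q^{-1}=1-(q+1)R_q$. The nonzero eigenvalues of $R_q$ are $(q\pm i\sqrt{z_j})^{-1}$, with $z_j=(1-x_j)/x_j$.

A tilde denotes the replacement $W\to W^{-1}$. Every function $f$ of $W$ satisfies $f^T=S^\dagger\tilde fS$. With $\ell(q)=\partial_q\ln\Pi_S(q)$, we have $\operatorname{tr}R_q=\ell(q)$ and $\operatorname{tr}R_q\tilde R_q=\ell(q)/q$.

From $D_{\mathsf B}W=(1-W)\mathsf B\bar S+S\bar{\mathsf B}(1-W)$ we obtain
$$
\begin{aligned}
D_{\mathsf B}\ln\Pi_S(q)&=-(q-1)\operatorname{tr}(\mathsf B\bar SR_q+\bar{\mathsf B}R_qS),\\
D_{\mathsf B}R_q&=-R_q\mathsf B\bar SN_q^{-1}-N_q^{-1}S\bar{\mathsf B}R_q .
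\end{aligned}
$$
The second contraction rule gives
$$
\begin{aligned}
\mathbb E\,D_{\mathsf B}\operatorname{tr}(\mathsf B\bar SR_q)
&=(n+1)\operatorname{tr}R_q-\operatorname{tr}(WN_q^{-1})\operatorname{tr}R_q-\operatorname{tr}(W^{-1}\tilde N_q^{-1}R_q)\\
&=(q+1)(\ell^2+\ell/q).
\end{aligned}
$$
The other trace gives the same value. Hence
$$
\mathcal C\ln\Pi_S(q)=-v\,(\ell^2+\ell/q). \tag{A1}
$$

The first contraction rule gives
$$
\begin{aligned}
\Gamma(q,k)&\equiv\tfrac12\mathbb E\big[D_{\mathsf B}\ln\Pi_S(q)\,D_{\mathsf B}\ln\Pi_S(k)\big]\\
&=(q-1)(k-1)\operatorname{tr}(WR_qR_k+R_q\tilde R_k)\\
&=-4uv\sum_j\frac{z_j}{(1+z_j)(z_j+q^2)(z_j+k^2)}\\
&=-4\chi+\frac2w\,[\,vk\,\ell(k)+uq\,\ell(q)\,].
\end{aligned}\tag{A2}
$$
At coinciding arguments, $\Gamma(q,q)=-4\chi+(2q-v/q)\ell-v\ell'$.

We insert these expressions into
$$
\frac{\mathcal C\Phi_S}{\Phi_S}=\mathcal C\ln\Pi_S(k)-\mathcal C\ln\Pi_S(q)+\Gamma(k,k)+\Gamma(q,q)-2\Gamma(q,k).
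$$
The terms in $\chi$ cancel, and we find $\mathcal C\Phi_S=\Delta\Phi_S$, where
$$
\Delta=u\partial_k^2+\Big(\frac{2u}k-2k+\frac{4ku}w\Big)\partial_k+v\partial_q^2+\Big(2q-\frac{4qv}w\Big)\partial_q . \tag{A3}
$$
Direct differentiation shows that $(L_k+L_q)(k/w)=0$. It follows that
$$
(L_k+L_q)\Big(\frac kw f\Big)=\frac kw\,\Delta f \tag{A4}
$$
for any $f$. Taking $f=1-\Phi_S$ proves Eq. (9).

## Appendix B

We prove Eq. (8) at $k=1$, for $n\ge3$. Both sides are continuous in the $x_j$, so we may assume that all $x_j>0$.

Write $S=V^TOV$, with $O$ the normal form of Section 3. Let $\xi$ be the last column of $V$, and $\xi_j$ its part in block $j$. We suppress the index $j$ and put $c^2=1-x$ and $d=1+xv$. A $2\times2$ block has weight $\kappa=1$. The extra block for odd $n$ has $x=0$ and weight $\kappa=\frac12$.

### Reduction to a 2×2 determinant

Let $\zeta=s^2=(q-1)/(q+1)$ and $\mathbf S=S\oplus\bar S$, and let $\sigma_x$ exchange the two copies. Then
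$$
\Pi_S(q)=(1-\zeta)^{-n}\det(1-s\sigma_x\mathbf S).
$$
Replace $s\sigma_x$ by the unit matrix on the last channel of both copies. By the Schur complement formula, the determinant becomes $|1-S_{nn}|^2\det(1-\zeta S'\bar S')$. The replacement has rank two, so
$$
\frac{\Pi_{S'}(q)}{\Pi_S(q)}=\frac{\det Y(q)}{\det Y(1)},\qquad 
Y(q)=1+s\sigma_x-(1-\zeta)\big[\mathbf S(1-s\sigma_x\mathbf S)^{-1}\big]_{nn}. \tag{B1}
$$

For each block put $p_0=\xi_j^\dagger\xi_j$, $p_1+ip_2=\xi_j^T\xi_j$ and $p_3=\pm\xi_j^\dagger\sigma_y\xi_j$. The sign depends on the sense of rotation, and $p_3=0$ for the extra block. These quantities satisfy $p_0^2=p_1^2+p_2^2+p_3^2$. Evaluating Eq. (B1) block by block gives
$$
Y=\begin{pmatrix}X_0-iX_1&X_2+iX_3\\X_2-iX_3&X_0+iX_1\end{pmatrix},
$$
with
$$
X_0=\sum\Big(p_0-\frac{cp_1}d\Big),\quad X_1=\sum\frac{cp_2}d,\quad 
X_2=q\sqrt v\sum\frac{xp_0}d,\quad X_3=\sqrt v\sum\frac{c\sqrt x\,p_3}d .
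$$
The ratio (B1) is homogeneous of degree zero in $\xi$. We may therefore take $\xi$ to be a standard complex Gaussian vector.

The contribution of one block to the Hermitian part of $Y$ has non-negative trace and determinant
$$
d^{-2}\big[\,d(p_0-cp_1)^2+(d-1)c^2p_2^2\,\big].
$$
For $x>0$ this contribution is bounded below by a positive multiple of $p_0$. The extra block contributes $2(\operatorname{Im}\xi_j)^2$. The Hermitian part thus dominates the squared norm of at least $2n-1\ge5$ real components of $\xi$. The inverse square of that quantity is locally integrable, so the following integrals converge absolutely.

### Gaussian average

We use $1/\det Y=\pi^{-2}\int_{\mathbb C^2}e^{-\psi^\dagger Y\psi}\,d^4\psi$. Introduce
$$
y_0=1+|\psi|^2,\qquad y_1-iy_2=2\bar\psi_1\psi_2,\qquad \tau=|\psi_2|^2-|\psi_1|^2 .
$$
Then $\tau^2=(y_0-1)^2-y_1^2-y_2^2$, and
$$
\psi^\dagger Y\psi=(y_0-1)X_0+i\tau X_1+y_1X_2+y_2X_3 .
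$$
For integrands even in $\tau$, the measure becomes $d\nu=d^3y/(2\pi|\tau|)$ on the forward cone with vertex $(1,0,0)$.

The numerator $\det Y(1)=X_0(1)^2+X_1(1)^2$ is generated by adding $\epsilon_0X_0(1)+\epsilon_1X_1(1)$ to $\psi^\dagger Y\psi$ and applying $\partial_{\epsilon_0}^2+\partial_{\epsilon_1}^2$. Each block then contributes
$$
\big\langle e^{-\sum_\mu\beta_\mu p_\mu}\big\rangle=\Omega^{-\kappa},\qquad 
\Omega=(1+\beta_0)^2-\beta_1^2-\beta_2^2-\beta_3^2 ,
$$
where the $\beta_\mu$ are read off from the $X_\mu$. Put
$$
a^2=y_0^2-y_1^2-y_2^2,\qquad b=qy_0+\sqrt v\,y_1,\qquad q'=b/a,\qquad v'=q'^2-1 .
$$
Using $d=c^2+q^2x$, we find
$$
d\,\Omega=a^2c^2+b^2x+2\epsilon_0(c^2+qbx)-2i\tau\epsilon_1c^2+d\,(\epsilon_0^2x-\epsilon_1^2c^2). \tag{B2}
$$

Let $f=1/\Pi_S$ and $F=\prod(a^2c^2+b^2x)^{-\kappa}=a^{-n}f(q')$. Since $\prod d^\kappa=\Pi_S(q)$, we have $\langle1/\Pi_{S'}(q)\rangle=\int\mathcal D\,d\nu$, with
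$$
\mathcal D=4\big[(1-\tau^2)\partial_{a^2}^2+2qb\,\partial_{a^2}\partial_{b^2}+q^2b^2\partial_{b^2}^2\big]F
-2F\sum\frac{\kappa\,(2x-1)\,d}{a^2c^2+b^2x}.
$$
We simplify this with the identities
$$
1-\tau^2=2y_0-a^2,\qquad \partial_{y_0}=\frac{y_0}a\partial_a+q\,\partial_b,
$$
$$
F\sum\frac{\kappa d}{a^2c^2+b^2x}=-(\partial_{a^2}+q^2\partial_{b^2})F,\qquad
\frac{xd}{1+xv'}=\frac v{v'}\,x+\Big(1-\frac v{v'}\Big)\frac x{1+xv'} .
$$
The result is
$$
\mathcal D=2\partial_{y_0}\big(a^{-1}\partial_aF\big)-\partial_a^2F+\partial_b^2F+v\,a^{-n-2}\Lambda(q'), \tag{B3}
$$
where
$$
\Lambda(q)=f''(q)-\frac{2qf'(q)+4\chi f(q)}{q^2-1}.
$$
The function $\Lambda$ is bounded, because $f'(1)=-2\chi$.

### Integration over the cone

In polar coordinates $y=a(\cosh\delta,\sinh\delta\cos\vartheta,\sinh\delta\sin\vartheta)$, the cone is $a\ge e^\delta$. The classical integral
$$
\int_{e^\delta}^\infty\frac{a^{-n}\,da}{\sqrt{a^2-2a\cosh\delta+1}}=Q_{n-1}(\cosh\delta)
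$$
gives a Legendre function of the second kind. Now $Q_{n-1}/2\pi$ is the Green function of $n(n-1)$ minus the Laplacian on the hyperbolic plane. Hence, for bounded $G$,
$$
\int a^{-n-2}\,G(q')\,d\nu=(\mathcal G_nG)(q). \tag{B4}
$$
Every term of Eq. (B3) is $O(a^{-n-2})$ on the cone, and is therefore integrable.

The measure $d\nu$ scales with degree 2 under dilations about the vertex. The function $a^{-1}\partial_aF$ is homogeneous of degree $-n-2$ in $y$. Differentiating with respect to the dilation gives
$$
\int\partial_{y_0}(a^{-1}\partial_aF)\,d\nu=-n\int a^{-1}\partial_aF\,d\nu .
$$
Moreover,
$$
-\partial_a^2F-\frac{2n}a\partial_aF+\partial_b^2F=a^{-n-2}\,\big[n(n-1)f-L_qf\big](q').
$$
By Eq. (B4), the first three terms of Eq. (B3) thus integrate to $f(q)$, and
$$
\big\langle1/\Pi_{S'}(q)\big\rangle=f(q)+v\,(\mathcal G_n\Lambda)(q). \tag{B5}
$$

At $k=1$ we have $h_S=(1-f)/v$. Equations (A3) and (A4) give $\Lambda=-(L_k+L_q)h_S$ there. Hence Eq. (B5) reads
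$$
\mathcal Th_S=h_S+\mathcal G_n(L_k+L_q)h_S=\mathcal G_n\,[\,n(n-1)+L_k\,]\,h_S ,
$$
which is Eq. (8) at $k=1$.
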